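\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\W}{\mathbin{\mathbf{W}}}
\newcommand{\M}{\mathbin{\mathbf{M}}}
\newcommand{\R}{\mathbin{\mathbf{R}}}
\newcommand{\af}{\mathit{af}}
\newcommand{\muLTL}{\mu\mathit{LTL}}
\newcommand{\nuLTL}{\nu\mathit{LTL}}
\newcommand{\Types}{\mathcal{S}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\qee}{\hfill$\triangle$}

\title{Ranks Instead of Subsets:\\ A Master Theorem for LTL with Optimally Many Disjuncts}
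\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Master Theorem of Esparza, K\v{r}et\'insk\'y and Sickert writes the language of an LTL formula of length $n$ as a union of up to $2^n$ simple languages, each of which becomes one pair of a deterministic Rabin automaton. We show that the optimal number of disjuncts is $\Theta(n^\theta)$ for a constant $\theta$ with $1.27<\theta\le 5/3$. The upper bound comes from a new Master Theorem, in which a single number replaces the guessed sets of subformulas. It yields deterministic Rabin automata of doubly exponential size with $O(n^\theta)$ pairs. The matching lower bound holds for deterministic automata of any size, and implies that normalizing LTL into $\Delta_2$ requires a superlinear blow-up.
\end{abstract}

\section{Introduction}

Synthesis and probabilistic model checking for linear temporal logic (LTL) usually start by translating the specification into a deterministic $\omega$-automaton. Their cost then depends on the number of states and on the size of the acceptance condition. The first parameter is well understood: for formulas of length $n$, $2^{2^{\Theta(n)}}$ states are necessary and sufficient \cite{Safra88,KR10}. This paper is about the second.

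The Master Theorem of Esparza, K\v{r}et\'insk\'y and Sickert \cite{EKS18,EKS20} decides whether a word satisfies $\varphi$ by guessing which least-fixed-point subformulas hold infinitely often and which greatest-fixed-point subformulas hold almost always. Each of the up to $2^n$ guesses contributes one disjunct, and so one Rabin pair. The normal forms that grew out of the theorem \cite{SE20,ERS24}, its extensions to past operators \cite{ALP24,LP26}, and the recent translation into LTLf+ \cite{WPDV26} also enumerate exponentially many guesses. Safra's construction gives exponentially many pairs as well. We know of no published subexponential upper bound or superlinear lower bound.

We determine the optimal number up to a constant factor. In the following statement $\muLTL$ and $\nuLTL$ are the syntactic co-safety and safety fragments, and $\af(\varphi,u)$ is what remains of $\varphi$ after reading $u$.

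\begin{theorem}\label{thm:main}
There is a constant $\theta$ with $1.27<\theta\le 5/3$ such that the following hold.
\begin{itemize}
\item[(a)] For every formula $\varphi$ of length $n$ there are a number $k=O(n^\theta)$, formulas $\gamma_1,\dots,\gamma_{k+1}\in\muLTL$, and substitutions $\cdot[1],\dots,\cdot[k]$ into $\nuLTL$, such that $w\models\varphi$ iff some $j\in\{1,\dots,k\}$ satisfies
\[
(1)\ \ \exists i.\ w_i\models\af(\varphi,w_{0i})[j]\qquad
(2)\ \ w\models\G\F\gamma_j\qquad
(3)\ \ w\models\F\G\neg\gamma_{j+1}.
\]
\item[(b)] Every formula of length $n$ has a deterministic Rabin automaton with $2^{2^{O(n)}}$ states and $O(n^\theta)$ pairs.
\item[(c)] For every $n$ there is a formula of length at most $n$ such that every representation of its language as a boolean combination of deterministic B\"uchi languages uses $\Omega(n^\theta)$ of them.
\end{itemize}
\end{theorem}

\paragraph{Optimality.}
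Conditions (1) and (3) define coB\"uchi languages, and (2) defines a B\"uchi language. So by (c) the number of disjuncts in (a) is optimal, and so is the number of pairs in (b). The same bound $\Theta(n^\theta)$ holds for the number of priorities of deterministic parity automata.

\paragraph{A Lower Bound for Normalization.}
Esparza, Rubio and Sickert \cite{ERS24} point out that no lower bound is known for the blow-up of translating LTL into the class $\Delta_2$. A $\Delta_2$-formula is a boolean combination of subformulas that define deterministic B\"uchi or coB\"uchi languages. By (c) it may need $\Omega(n^\theta)$ distinct subformulas.

\paragraph{Scope.}
We prove that the upper and lower bounds have the same exponent, but we do not determine its exact value. We also give no bound on the length of the formulas in (a). The automata in (b) are constructed without writing these formulas down.

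\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:master} proves the Master Theorem with $k$ equal to a quantity called the height of $\varphi$, and Section~\ref{sec:dra} derives the automata. The remaining work is to estimate the height. Section~\ref{sec:networks} reduces this to a problem about trees of gates. Section~\ref{sec:bounds} proves the two numerical bounds, and Section~\ref{sec:exponent} shows that a single exponent governs both directions. Section~\ref{sec:discussion} discusses related work and open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\omega$-Languages and $\omega$-Automata}

For a word $w=w[0]w[1]\cdots$ we write $w_i$ for the suffix starting at position $i$, and $w_{ij}$ for $w[i]\cdots w[j-1]$. DBA, DCA and DRA stand for deterministic B\"uchi, coB\"uchi and Rabin automaton. The complement of a DBA language is a DCA language with the same transition structure. The intersection or union of $r$ DCA languages is recognized by the product of the automata, extended in the case of union with a counter up to $r$. The product of a DBA and a DCA is a DRA with one pair, and under union of DRAs the numbers of pairs add up. Conversely, a DRA with $k$ pairs recognizes a boolean combination of $2k$ DBA languages, and a deterministic parity automaton with $k$ priorities one of $k$ DBA languages.

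\subsection{Linear Temporal Logic}

Formulas are in negation normal form and have the usual semantics over $\Sigma=2^{Ap}$:
\[
\varphi::=\true\mid\false\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\varphi\W\varphi\mid\varphi\M\varphi\mid\varphi\R\varphi .
\]
Here $\W$ and $\R$ are the weak versions of $\U$ and $\M$, and $\varphi\M\psi\equiv\psi\U(\varphi\wedge\psi)$. We abbreviate $\F\psi=\true\U\psi$ and $\G\psi=\psi\W\false$, and write $\neg\psi$ for the dual of $\psi$. The \emph{length} of a formula is the number of nodes of its syntax tree. The fragment $\muLTL$ excludes $\W$ and $\R$, and $\nuLTL$ excludes $\U$ and $\M$.

A \emph{fixed-point formula} has one of $\U,\W,\M,\R$ at its root. The set of subformulas of $\varphi$ with $\U$ or $\M$ at the root is $\mu(\varphi)$. For $X\subseteq\mu(\varphi)$, the formula $\chi[X]_\nu$ arises from $\chi$ by making the root operators of the members of $X$ weak and replacing the other members of $\mu(\varphi)$ by $\false$.

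We use the following published results.

\begin{proposition}[{\cite[Sections 3 and 6]{EKS18}}]\label{prop:af}
Let $\varphi$ have length $n$. For every finite word $u$, the formula $\af(\varphi,u)$ is a positive boolean combination of subformulas of $\varphi$, and $uw\models\varphi$ iff $w\models\af(\varphi,u)$. For every $X\subseteq\mu(\varphi)$ there is a DCA $\mathcal C_{\varphi,X}$ with $2^{2^{O(n)}}$ states that accepts $w$ iff $w_i\models\af(\varphi,w_{0i})[X]_\nu$ for some $i$.
\end{proposition}

\begin{proposition}[\cite{Kamp68,GPSS80,CMP92}; see {\cite[Section 3]{ERS24}}]\label{prop:kamp}
Every first-order definable $\omega$-language is definable in LTL. If it is of the form $K\Sigma^\omega$ with $K\subseteq\Sigma^*$, then it is definable in $\muLTL$.
\end{proposition}

\section{The Master Theorem}\label{sec:master}

Consider $\varphi=\bigwedge_{i=1}^m(\G\F a_i\vee\F\G b_i)$. Its truth depends on which of the $2m$ literals $a_i,\neg b_i$ recur, and there are $4^m$ possibilities. Suppose we are told only \emph{how many} of them recur, say $j$. Then ``$a_1$ recurs'' can be verified by a B\"uchi condition, as always. But ``$a_1$ does not recur'' can now be verified by one too, namely ``at least $j$ of the other literals recur''. So a number between $0$ and $2m$ carries all the information we need.

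Plain counting fails for nested formulas, because making more things recur can destroy other recurrences. We therefore count how often the limit behaviour can change while the set of recurring infixes grows. Throughout the section, $\varphi$ is a fixed formula of length $n$.

\subsection{Stuck formulas}

The formulas $\psi_1\U\psi_2$ and $\psi_1\W\psi_2$ \emph{wait} at the positions satisfying $\psi_1\wedge\neg\psi_2$. The formulas $\psi_1\M\psi_2$ and $\psi_1\R\psi_2$ wait at those satisfying $\neg\psi_1\wedge\psi_2$. In all four cases, the value of the formula at position $i$ is the value of $\psi_2$ at the first position $i'\ge i$ at which it does not wait. If there is no such position, the formula takes its \emph{default} value, which is $0$ for $\U,\M$ and $1$ for $\W,\R$.

A fixed-point subformula of $\varphi$ is \emph{stuck} on $w$ if it waits at almost all positions. Let $S(w)$ be the set of these subformulas.

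We generalize the mapping $\cdot[X]_\nu$. Let $\xi=(\xi_\psi)_{\psi\in\mu(\varphi)}$ be a family of formulas. The substitution $\cdot\langle\xi\rangle$ maps $\psi=\psi_1\U\psi_2$ to $(\psi_1\langle\xi\rangle\W\psi_2\langle\xi\rangle)\wedge\xi_\psi$. It treats $\M$ in the same way, using $\R$, and commutes with all other operators. Up to equivalence, $\cdot[X]_\nu$ is the case in which $\xi_\psi$ is $\true$ for $\psi\in X$ and $\false$ otherwise.

\begin{lemma}\label{lem:advice}
Let $w$ be a word, and let $(*)$ be the statement $\exists i.\ w_i\models\af(\varphi,w_{0i})\langle\xi\rangle$.
\begin{itemize}
\item[(a)] If $\xi_\psi$ holds at no position for every $\psi\in\mu(\varphi)\cap S(w)$, then $(*)$ implies $w\models\varphi$.
\item[(b)] If $\xi_\psi$ holds at almost all positions for every $\psi\in\mu(\varphi)\setminus S(w)$, then $w\models\varphi$ implies $(*)$.
\end{itemize}
\end{lemma}

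\begin{proof}
All operators are monotone and refer only to the future.

(a) By structural induction, $\chi\langle\xi\rangle$ implies $\chi$ at every position of $w$, for every subformula $\chi$. Indeed, if $\chi\in\mu(\varphi)$ is stuck, then $\chi\langle\xi\rangle$ holds nowhere. If it is not stuck, then it agrees everywhere with its weak version.

(b) Choose $i$ such that, from position $i$ on, all stuck members of $\mu(\varphi)$ are false and $\xi_\psi$ is true for all other members $\psi$. By structural induction, $\chi$ implies $\chi\langle\xi\rangle$ at all positions from $i$ on.

Both implications extend to positive boolean combinations of subformulas, and Proposition~\ref{prop:af} concludes the proof.
\end{proof}

\subsection{Types}

A \emph{valuation} assigns a truth value to every subformula of $\varphi$. Let $u$ be a nonempty finite word, and place a valuation $c$ at the position following $u$. The expansion laws, such as $\psi_1\U\psi_2\equiv\psi_2\vee(\psi_1\wedge\X(\psi_1\U\psi_2))$, then determine a valuation at every position of $u$, from right to left.

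The \emph{type} of $u$ is the function that assigns two things to each $c$: the valuation at the first position of $u$, and the set of fixed-point subformulas that wait throughout $u$. The types of $u$ and $u'$ determine the type of $uu'$. So the types form a semigroup $\Types$, which has at most $(4^n)^{2^n}=2^{2^{O(n)}}$ elements. For $e\in\Types$ we write $e(c)$ for the valuation at the first position, so that $(ef)(c)=e(f(c))$.

By Ramsey's theorem every word can be written as $w=u_0u_1u_2\cdots$, where $u_1,u_2,\dots$ all have the same idempotent type $e$. We call such an $e$ a \emph{limit type} of $w$.

\begin{lemma}\label{lem:idem}
Let $e\in\Types$ be idempotent. All infinite concatenations of words of type $e$ have the same valuation $c_e$ at their first position, and $e(c_e)=c_e$. All words with limit type $e$ have the same set of stuck formulas, denoted $S(e)$. If $pq$ and $qp$ are idempotent, then $S(pq)=S(qp)$.
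\end{lemma}

\begin{proof}
Let $w=u_1u_2\cdots$ with all $u_i$ of type $e$, and let $c_i$ be the true valuation at the start of $u_i$. Then $c_i=e(e(c_{i+2}))=e(c_{i+2})=c_{i+1}$, so all $c_i$ equal one valuation $c$. Hence $S(w)$ is the set of formulas that $e$ lists as waiting for $c$, and $c$ gives them their default values.

Take a second such word and label its positions by placing $c$ after each block. This labelling obeys the expansion laws. Every formula that almost always waits in it belongs to $S(w)$, and so is labelled with its default value. By structural induction, the labelling is the true one. This proves the first two claims. The last one follows from $(uu')^\omega=u(u'u)^\omega$.
\end{proof}

\subsection{Ranks}

Write $e\preceq f$ if $f=peq$, where $p$ and $q$ are types or empty. An \emph{ideal} is a set of types that is upward closed under $\preceq$.

\begin{definition}
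A \emph{chain} of length $k$ is a sequence of idempotents $e_1\preceq\dots\preceq e_k$ with $S(e_t)\ne S(e_{t+1})$ for all $t<k$. The \emph{rank} of $m\in\Types$ is the largest length of a chain whose last element is $\preceq m$, or $0$ if there is none. The \emph{height} $\hgt(\varphi)$ is the largest length of a chain.
\end{definition}

The height is finite by Lemma~\ref{lem:abstract} and Proposition~\ref{prop:upper} below, whose proofs do not use the rest of this section.

\begin{example}
For $\bigwedge_{i=1}^m(\G\F a_i\vee\F\G b_i)$ the stuck set is determined by the set of recurring literals, which grows along a chain. So the height is at most $2m+1$. In general a formula can become stuck more than once. The formula $\F(a\wedge\G b)$ is stuck if only $\{b\}$ recurs, is not stuck if $\{a,b\}$ recurs as well, and is stuck again if also $\emptyset$ recurs.\qee
\end{example}

For $j\ge1$ and $\psi\in\mu(\varphi)$ we define the ideals
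\begin{align*}
I_j&=\{m\mid m\text{ has rank at least }j\},\\
I_{j,\psi}&=\{m\mid f\preceq m\text{ for some idempotent }f\in I_j\text{ with }\psi\in S(f)\}.
\end{align*}

\begin{lemma}\label{lem:rank}
If $e$ is an idempotent of rank $j$, then $e\in I_{j,\psi}$ iff $\psi\in S(e)$.
\end{lemma}

\begin{proof}
If $\psi\in S(e)$, take $f=e$. Conversely, let $f$ witness $e\in I_{j,\psi}$, and let $e_1,\dots,e_j$ be a chain with $e_j\preceq f$. If $\psi\notin S(e)$, then $S(f)\ne S(e)$, so one of these two sets differs from $S(e_j)$. Appending $f$ or $e$ to the chain shows that $e$ has rank greater than $j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ideal}
For every ideal $I$ there is a formula $\gamma_I\in\muLTL$ with the following property. Let $w$ have limit type $e$. If $e\in I$, then $\gamma_I$ holds at all positions of $w$, and otherwise at only finitely many. Moreover, $\G\F\gamma_I$ is recognized by a DBA with at most $|\Types|+1$ states.
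\end{lemma}

\begin{proof}
For fixed $c$, the value of a subformula at a position of an infix is first-order expressible: use the standard translation of LTL, and let $c$ supply the values at the right end. So the set of words having an infix with type in $I$ is first-order definable. By Proposition~\ref{prop:kamp} it is defined by some $\gamma_I\in\muLTL$.

If $e\in I$, every suffix of $w$ has such an infix. Conversely, every sufficiently late infix lies inside a word of type $e$, so if its type is in $I$, then $e\in I$.

The DBA stores the type of the word read since its last reset. It resets when this type belongs to $I$, and accepts if it resets infinitely often.
\end{proof}

\subsection{Putting the pieces together: The Master Theorem}

Write $\gamma_j$ and $\gamma_{j,\psi}$ for the formulas of the ideals $I_j$ and $I_{j,\psi}$. Let $\cdot[j]$ be the substitution $\cdot\langle\xi\rangle$ with $\xi_\psi=\neg\gamma_{j,\psi}$. Its values lie in $\nuLTL$.

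\begin{theorem}[Master Theorem]\label{thm:master}
For every word $w$, we have $w\models\varphi$ iff some $j\in\{1,\dots,\hgt(\varphi)\}$ satisfies
\begin{align*}
(1)&\quad\exists i.\ w_i\models\af(\varphi,w_{0i})[j]\\
(2)&\quad w\models\G\F\gamma_j\\
(3)&\quad w\models\F\G\neg\gamma_{j+1}.
\end{align*}
\end{theorem}

\begin{proof}
Let $e$ be a limit type of $w$. By Lemma~\ref{lem:ideal}, conditions (2) and (3) hold exactly when $j$ is the rank of $e$, which lies between $1$ and $\hgt(\varphi)$. Fix this $j$. By Lemmas~\ref{lem:rank} and~\ref{lem:ideal}, the formula $\neg\gamma_{j,\psi}$ holds nowhere if $\psi$ is stuck, and almost everywhere otherwise. So by Lemma~\ref{lem:advice}, condition (1) is equivalent to $w\models\varphi$.
\end{proof}

Condition (1), here as in \cite{EKS18}, defines an $\omega$-regular language that is a countable union of closed sets. By Landweber's theorem \cite{Lan69} such a language is recognized by a DCA. Thus a decomposition of this shape with $k$ disjuncts is a boolean combination of $2k$ DBA languages.

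\section{Constructing DRAs for LTL Formulas}\label{sec:dra}

\begin{proposition}\label{prop:dra}
A formula $\varphi$ of length $n$ and height $k$ has a DRA with $k$ pairs and $2^{k\cdot 2^{O(n)}}$ states.
\end{proposition}

\begin{proof}
Suppose $w$ satisfies (2) and (3) for $j$. By Lemmas~\ref{lem:rank} and~\ref{lem:ideal}, a formula $\psi\in\mu(\varphi)$ is stuck iff $w\models\G\F\gamma_{j,\psi}$. We claim that $w\models\varphi$ iff $w$ belongs to
\[
\bigcup_{X\subseteq\mu(\varphi)}\Bigl(L(\mathcal C_{\varphi,X})\cap\bigcap_{\psi\in X}L(\F\G\neg\gamma_{j,\psi})\Bigr).
\]
One direction is Lemma~\ref{lem:advice}(a). The other is Lemma~\ref{lem:advice}(b) with $X=\mu(\varphi)\setminus S(w)$.

The displayed language is a positive combination of at most $(n+1)2^n$ DCAs with $2^{2^{O(n)}}$ states each, so it has a DCA with $2^{2^{O(n)}}$ states. Intersecting it with the automata for (2) and (3) gives a DRA with one pair. Now take the union over $j$.
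\end{proof}

An index appearance record \cite{KMWW17} turns this DRA into a deterministic parity automaton with $O(k)$ priorities, at the cost of a factor $2^{O(k\log k)}$ in the number of states.

\section{Networks}\label{sec:networks}

Think of a chain as a process in time. At each time some new infixes start to recur, and they recur from then on. A subformula can be evaluated at each of their positions, and the value at a given position may change later, when subformulas become stuck or cease to be stuck. Networks record only this information.

\subsection{Definition and basic properties}

Fix a \emph{horizon} $T$. The \emph{times} are $1,\dots,T$, and \emph{step} $t$ leads from time $t$ to time $t+1$. A \emph{test} is a function $a\colon\{s,\dots,T\}\to\{0,1\}$. It is \emph{born at} $s$, and \emph{born by} every $t\ge s$.

\begin{definition}
A \emph{network} is a finite tree whose inner nodes, called \emph{gates}, have a \emph{guard child} and a \emph{goal child}. Its \emph{size} is its number of nodes. Every node has a set of \emph{basic tests}. Its \emph{tests} born at $s$ are the positive boolean combinations, including the constants, of its basic tests born by $s$. Leaves have no basic tests.

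A gate has a \emph{default} $\delta\in\{0,1\}$ and a finite list $\Lambda$ of \emph{items}, sorted by birth. An item is either a \emph{guard}, which is a test of the guard child, or a \emph{goal}, which is a test of the goal child. An item born by $t$ \emph{fires} at time $t$ if it is a guard with value $0$ or a goal with value $1$.

For every time $s$ and every finite sequence $\pi$ of items born by $s$, the gate has a basic test $[\pi]$ born at $s$. Its value at time $t$ is the value of the first item of the concatenation $\pi\Lambda$ that fires at $t$, or $\delta$ if none fires. We write $\tau_v$ for the basic test of the gate $v$ with empty $\pi$ and birth $1$.

The gate is \emph{stuck} at $t$ if no item fires at $t$. It \emph{switches} at step $t$ if it is stuck at exactly one of $t$ and $t+1$.
\end{definition}

The tests of a network are those of its root. The following properties are used throughout.

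\begin{itemize}
\item[(N1)] \emph{Stability.} If no gate in a subtree switches at step $t$, then none of its tests born by $t$ changes at that step. This follows by induction, because newly born items come last in $\Lambda$.
\item[(N2)] \emph{Replacement.} A subtree can be replaced by any network having at least the same tests. The gates above it keep their items, their tests and their stuck times.
\item[(N3)] \emph{Union.} A gate whose items are all tests of both children is never stuck and has all these tests. To obtain a goal, follow it by the constant guard $0$. To obtain a guard, follow it by the constant goal $1$.
\item[(N4)] \emph{Duality.} Complementing all items and defaults and exchanging the children of all gates complements all tests and preserves the stuck times.
\item[(N5)] \emph{Change of time.} Let $\rho\colon\{1,\dots,T'\}\to\{1,\dots,T\}$ be nondecreasing. Replace every item $a$ by $a\circ\rho$, dropping it if its domain is empty. The new network has the tests $a\circ\rho$, and a gate is stuck at $t$ iff it was stuck at $\rho(t)$. In particular, a network can be restricted to an interval of times.
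\item[(N6)] \emph{Step functions.} For any $k$ steps there is a network of size at most $8k+1$ whose tests include all functions that change only at these steps. Indeed, take a gate $v$ with two leaves, default $0$, and only the constant goal $1$, born at $t$. Then $\tau_v$ is the indicator of the times from $t$ on. Now use (N3) and (N4).
\item[(N7)] \emph{Status.} If the subtree of a gate $v$ has size $n$, some network of size $n+2$ has the test ``$v$ is not stuck'', born at $1$. Take the union of the goal child and the dual of the guard child. Put above it a gate with default $0$ whose goals are the goals of $v$ and the complements of the guards of $v$.
\end{itemize}

We study three nondecreasing functions. The first two are suprema over all horizons and all networks of size at most $n$.
\begin{itemize}
\item $g(n)$ is the largest number of switches of a single gate.
\item $h(n)$ is the largest number of steps at which at least one gate switches.
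\item $\beta(M)$ is the least $n$ such that, for every horizon, every test born at $1$ with at most $M$ changes is a test of some network of size at most $n$.
\end{itemize}
Clearly $g(n)\le h(n)\le n\,g(n)$. Running two networks one after the other, by (N5) and (N3), gives
\begin{equation}\label{eq:super}
h(n)+h(n')\le h(n+n'+1).
\end{equation}
Since $h(3)\ge1$, it follows that $h(n)=\Omega(n)$ for $n\ge3$.

By (N4) and (N5), a single network of size $n$ with a test born at $1$ that changes $M$ times suffices to show $\beta(M)\le n$. Together with (N7), this gives the first inequality below. The second follows by making a test the only goal of a new gate.
\begin{equation}\label{eq:beta}
\beta(g(n))\le n+2,\qquad g(\beta(M)+2)\ge M.
\end{equation}

\subsection{From formulas to networks}

\begin{lemma}\label{lem:abstract}
If $\varphi$ has length $n$, then $\hgt(\varphi)\le h(n)+1$.
\end{lemma}

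\begin{proof}
Let $e_1,\dots,e_T$ be a chain. We first arrange that $e_te_{t+1}=e_{t+1}$, working from left to right. Let $e=e_t$ and $f=e_{t+1}=peq$, and put $f'=(eqf)(fpe)$. Since $(fpe)(eqf)=f$, the type $f'$ is idempotent, $f'\preceq f$, and $S(f')=S(f)$ by Lemma~\ref{lem:idem}. Also $ef'=f'$. So we may replace $f$ by $f'$. After this, $e_se_t=e_t$ for all $s\le t$.

Choose words $u_t$ of type $e_t$, and put $c_t=c_{e_t}$ and $w^t=(u_1\cdots u_t)^\omega$. The period of $w^t$ has type $e_t$, and $e_s(c_t)=c_t$ for $s\le t$. So $c_t$ is the valuation at the start of every block $u_s$ of $w^t$. For a subformula $\psi$ and a position $i$ of $u_s$, let $\langle\psi,s,i\rangle$ be the test born at $s$ whose value at $t$ is the truth value of $\psi$ at position $i$ of the blocks $u_s$ of $w^t$.

By induction on the syntax tree, we build for each $\psi$ a network that has all tests $\langle\psi,s,i\rangle$. For a literal or a constant these tests are constant, so a leaf suffices. For $\wedge$ and $\vee$ take a union. For $\X\psi$ reuse the network of $\psi$: the test $\langle\X\psi,s,i\rangle$ equals $\langle\psi,s,i+1\rangle$, or $\langle\psi,s,0\rangle$ if $i$ is the last position of $u_s$.

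For a fixed-point formula $\psi$ with arguments $\psi_1,\psi_2$, take a gate with the default of $\psi$. Its list runs through the positions of $u_1,\dots,u_T$ in order and has two items for each position.
\begin{itemize}
\item For $\U$ and $\W$, these are the goal $\langle\psi_2,s,i\rangle$ and then the guard $\langle\psi_1,s,i\rangle$.
\item For $\M$ and $\R$, these are the guard $\langle\psi_2,s,i\rangle$ and then the goal $\langle\psi_1,s,i\rangle$.
\end{itemize}
One of the two items fires iff $\psi$ does not wait at the position, and then the first that fires has the value of $\psi$. Hence the basic test with empty $\pi$ has value $c_t(\psi)$ at time $t$. Moreover $\langle\psi,s,i\rangle=[\pi]$, where $\pi$ consists of the items of $u_s$ from position $i$ on.

This gate is stuck at $t$ iff $\psi\in S(w^t)=S(e_t)$. So some gate switches at each of the $T-1$ steps, and the network has size at most $n$.
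\end{proof}

\subsection{From networks to formulas}

\begin{lemma}\label{lem:realize}
For every $n\ge3$ there is a formula of length $O(n)$ whose language is not a boolean combination of fewer than $g(n)$ DBA languages.
\end{lemma}

\begin{proof}
Take a network of size at most $n$ with a gate that switches $g(n)$ times. The formula will follow the shape of the tree, and the items will be spelled out in the word.

\smallskip\noindent\textbf{The formulas.}
Every node $v$ gets propositions $\mathsf{guard}_v$, $\mathsf{goal}_v$, $\mathsf{open}_v$, $\mathsf{arg}_v$, $\mathsf{close}_v$ and $\mathsf{end}_v$. We identify each of them with the letter containing only that proposition. For a gate $v$ with guard child $x$ and goal child $y$, let
\begin{align*}
B_v&=(\neg\mathsf{guard}_v\vee\X A_x)\U(\mathsf{goal}_v\wedge\X A_y),\\
A_v&=\neg\mathsf{end}_v\U\bigl(\mathsf{open}_v\wedge((\neg\mathsf{arg}_v\vee B_v)\U\mathsf{close}_v)\bigr).
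\end{align*}
If the default is $1$, use $\W$ in place of $\U$ in $B_v$. For a leaf, define $A_v$ in the same way with $B_v=\false$. All these formulas have length $O(n)$.

\smallskip\noindent\textbf{The words.}
Let $a=\bigvee_i\bigwedge_j[\pi_{ij}]$ be a test of $v$ born by $r$. Let $\Lambda_{\le r}$ be the list of the items of $v$ born by $r$. Define
\[
\mathit{code}_r(a)=\prod_i\Bigl(\mathsf{open}_v\prod_j\bigl(\mathsf{arg}_v\ \mathit{list}_r(\pi_{ij}\Lambda_{\le r})\bigr)\ \mathsf{close}_v\Bigr)\ \mathsf{end}_v .
\]
Here $\mathit{list}_r$ replaces each guard $a'$ in a sequence by $\mathsf{guard}_v\,\mathit{code}_r(a')$, and each goal $a'$ by $\mathsf{goal}_v\,\mathit{code}_r(a')$.

The block $u_r$ consists of the letter $\emptyset$ followed, for each gate, by $\mathit{list}_r$ of the sublist of its items born at $r$. Here children come before their parents. Put $U_t=u_1\cdots u_t$. A \emph{$t$-word} is an infinite concatenation of words from $U_1,\dots,U_t$ that uses $U_t$ infinitely often.

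\smallskip\noindent\textbf{Claim.} In a $t$-word, $A_v$ has value $a(t)$ at the start of every code of a test $a$ of $v$.

We use induction on $v$. The formula $A_v$ evaluates the disjunctive normal form written in the code. So it suffices to show that $B_v$ has value $[\pi](t)$ at a letter $\mathsf{arg}_v$ that lies in a block $u_r$ and introduces $\mathit{list}_r(\pi\Lambda_{\le r})$.

By the induction hypothesis, the value of $B_v$ is the value of the first item of $v$ written from there on that fires at $t$, or the default if there is none. This sequence of items starts with $\pi\Lambda_{\le r}$. For $r\le s<t$, the next block with index greater than $s$ is $u_{s+1}$, and the blocks before it contain only items born by $s$. In $u_{s+1}$, the items of $v$ born at $s+1$ are listed in order, before any other item of $v$. So, up to repetitions of earlier items, the sequence is $\pi\Lambda_{\le t}$. This proves the claim.

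\smallskip\noindent\textbf{The lower bound.}
Now let $v$ be the gate with $g(n)$ switches, and let
\[
\Phi=\G\F\bigl((\mathsf{guard}_v\wedge\X\neg A_x)\vee(\mathsf{goal}_v\wedge\X A_y)\bigr).
\]
By the claim, a word with a $t$-word as a suffix satisfies $\Phi$ iff $v$ is not stuck at $t$.

Suppose $L(\Phi)$ is a boolean combination of $q$ DBA languages. Consider the product of the DBAs, reading each $U_s$ as one letter. Choose a reachable bottom strongly connected component $D_T$ for the letters $U_1,\dots,U_T$. For $t<T$, choose inside $D_{t+1}$ a bottom component $D_t$ for $U_1,\dots,U_t$. Take a word that leads to $D_t$ and then stays there, using every transition of $D_t$ labelled by one of $U_1,\dots,U_t$ infinitely often and no others.

The set of states that this word visits infinitely often, including those passed inside the $U_s$, grows with $t$. Hence so does the set of DBAs that accept it. This set must grow strictly at each switch of $v$, and so $q\ge g(n)$.
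\end{proof}

\section{Polynomial Bounds}\label{sec:bounds}

\subsection{A superlinear lower bound}

The formula $\kappa\U\psi$ behaves like $\F\psi$ while $\kappa$ holds everywhere, and like $\psi$ while $\kappa$ holds nowhere. Under an outer $\G$, one occurrence of $\psi$ can therefore cause switches both when its values decrease and when they increase. The construction below exploits this.

\begin{proposition}\label{prop:lower}
$g(n)=\Omega(n^{1/0.787})$, where $1/0.787>1.27$.
\end{proposition}

\begin{proof}
Let $M\ge1$ and $k=\lfloor\log_2M\rfloor+1$. We show
\begin{equation}\label{eq:lower}
\beta(14M-1)\le3\beta(2M)+2\sum_{i=1}^k\beta(\lceil M/2^i\rceil)+O(k).
\end{equation}

Take the first $M+1$ words of the reflected Gray code with $k$ digits. Consecutive words differ in one digit, and digit $i$ changes at most $\lceil M/2^i\rceil$ times. For $0\le r\le M$, let $L_r$ be the set of the $k$ pairs $(i,\text{digit $i$ of word $r$})$. For $r<M$ put $H_r=L_r\cup L_{r+1}$. The sets $L_r$ are distinct and have $k$ elements. The sets $H_r$ are distinct and have $k+1$ elements.

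Time consists of rounds $r=0,\dots,M-1$, each with $14$ positions. A set $Z$, a level $\lambda\in\{0,1,2\}$ and a bit $\kappa$ vary in round $r$ as follows. The last row is explained below.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccccc}
\text{position}&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
Z&L_r&L_r&L_r&L_r&L_r&L_r&L_r&H_r&H_r&H_r&H_r&H_r&H_r&H_r\\
\lambda&2&2&1&1&0&0&0&0&0&1&1&2&2&2\\
\kappa&1&1&1&1&1&1&0&0&0&0&0&0&0&1\\
\text{born}&&p_{r,2}&&p_{r,1}&&p_{r,0}&&&q_{r,0}&&q_{r,1}&&q_{r,2}&
\end{array}
\]
Each of the functions $\kappa$, $(\lambda\ge1)$ and $(\lambda\ge2)$ changes at most $2M$ times. Each of $((i,0)\in Z)$ and $((i,1)\in Z)$ changes at most $\lceil M/2^i\rceil$ times. Take a smallest network for each of these functions.

Let $v$ be a gate with default $0$. Its guard child is the network for $\kappa$, and its goal child is the union of all the others. Its only guard is $\kappa$, and its goals are
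\begin{align*}
d&=\textstyle\bigvee_i\bigl((i,0)\in Z\wedge(i,1)\in Z\bigr),\\
p_{r,j}&=(L_r\subseteq Z)\wedge(\lambda\ge j),\\
q_{r,j}&=d\wedge\bigl((Z\not\subseteq H_r)\vee(\lambda>j)\bigr).
\end{align*}
These are positive combinations of the available tests. The items $\kappa$ and $d$ are born at time $1$, and the others as shown in the table.

Above $v$ put a gate $v'$ with default $1$, guard child $v$, and no goals. Its guards are the basic tests $[a\,\kappa]$ for $a=d$ and for all $a=q_{r,j}$, each born together with $a$. Then $\tau_{v'}$ is the conjunction of the guards born so far. When $\kappa=0$, the test $[a\,\kappa]$ equals $a$. When $\kappa=1$, it equals the disjunction of all goals of $v$ born so far. We compute $\tau_{v'}$ in round $r$.
\begin{itemize}
\item At positions $1$ to $6$, the goal $d$ and all goals from earlier rounds are false. So $\tau_{v'}$ is the disjunction of the $p_{r,j}$ born so far, which gives $0,1,0,1,0,1$.
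\item At position $7$ we have $\kappa=d=0$, which gives $0$.
\item At positions $8$ to $13$, the goal $d$ and all $q_{r',j}$ with $r'<r$ are true, and $q_{r,j}$ equals $(\lambda>j)$. This gives $1,0,1,0,1,0$.
\item At position $14$ we have $\kappa=d=1$, which gives $1$.
\end{itemize}
So $\tau_{v'}$ changes at all $14M-1$ steps, which proves \eqref{eq:lower}.

Put $\alpha=0.787$. Then $3\cdot2^\alpha+2/(2^\alpha-1)<7.94$ and $14^\alpha>7.97$. We prove $\beta(N)\le AN^\alpha$ by induction on $N$. Apply \eqref{eq:lower} with $M=\lceil(N+1)/14\rceil$ and use $\lceil x\rceil^\alpha\le x^\alpha+1$. This gives $\beta(N)\le A(7.94M^\alpha+O(\log M))$, which is at most $AN^\alpha$ beyond a threshold that does not depend on $A\ge1$. Choose $A$ to cover the values below the threshold. The proposition now follows from \eqref{eq:beta}.
\end{proof}

\subsection{A subquadratic upper bound}

Step $t$ is a \emph{rise} of a node if one of its tests born by $t$ changes from $0$ to $1$ at that step. \emph{Falls} are defined dually. A step can be both. Every rise or fall is witnessed by a basic test. We count rises and falls with two counters that must stay close to each other.

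\begin{definition}
A \emph{meter of width $i$} for a node $v$ is a pair of nondecreasing integer functions $u,d$ of time with $0\le u-d\le i$, such that $u$ increases at every rise of $v$ and $d$ increases at every fall. Its \emph{cost} is $u(T)-d(1)$. Let $E_i(v)$ be the least cost of a meter of width $i$.
\end{definition}

A node has at most $E_2(v)$ rises and at most $E_2(v)$ falls. The meter $(u+d,u+d)$ shows that $E_0(v)\le2E_2(v)$. The meter $(d+i,u)$ shows that dualizing changes $E_i$ by at most $i$.

\begin{lemma}\label{lem:meter}
Let $v$ be a gate with guard child $x$ and goal child $y$, and let $i,j\ge0$ with $1\le i+j\le2$. If the default is $0$, then
\[
E_{i+j}(v)\le E_i(x)+E_j(y)+j\,E_2(x)+2 .
\]
\end{lemma}

\begin{proof}
If a basic test has value $1$, then its first firing item is a goal and all earlier guards have value $1$. This persists unless an item falls. So every fall of $v$ is a fall of an item. In the same way, a rise of $v$ at step $t$ is a rise of an item unless $v$ is stuck at $t$. Since the default is $0$, the gate is not stuck immediately after a rise.

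Call a time \emph{calm} if no guard fires. Stuck times are calm. A step from a non-calm time to a calm time is a rise of $x$. Let $(u,d)$ and $(u',d')$ be optimal meters for $x$ and $y$, of widths $i$ and $j$.

\smallskip\noindent\textbf{Case 1: $j=0$.}
Here $u'=d'$ and $i\ge1$. Let $\tilde d=\min(d,u-1)$ at calm times and $\tilde d=d$ otherwise. The function $\tilde d$ is nondecreasing, because $u$ increases on every step into a calm period. It increases whenever a guard falls, because the next time is then not calm. Let $\sigma$ be $1$ at the stuck times of $v$ and $0$ otherwise. We claim that
\[
(u+u'-\sigma,\ \tilde d+u')
\]
is a meter of width $i$ for $v$. The width is right, since $u-\tilde d\ge1$ at stuck times. The gate becomes stuck only at a rise of $x$ or a fall of $y$, so the first component is nondecreasing. At a rise of $v$ we end with $\sigma=0$, and either $\sigma$ drops or $u+u'$ increases. At a fall of $v$ the second component increases. The cost is at most $E_i(x)+E_0(y)+1$.

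\smallskip\noindent\textbf{Case 2: $j\ge1$.}
Let $z(t)=1$ if some goal fires at $t$, and $z(t)=0$ otherwise. At calm times all basic tests of $v$ equal $z$. Let $\tilde u=d'+z$ at calm times and $\tilde u=u'$ otherwise. Let $o$ start at $0$, increase by $j-1$ on each step into a calm period, and increase by $1$ on each step out of one. Then $o(T)\le jE_2(x)+1$. We claim that
\[
(u+\tilde u+o,\ d+d'+o)
\]
is a meter of width $i+j$ for $v$. Its cost is within the required bound. The width and the condition on falls are clear. Write $\Delta$ for the increment at step $t$. The increment of the first component is bounded as follows.
\begin{itemize}
\item From non-calm to non-calm it is $\Delta u+\Delta u'$, and $v$ is not stuck at $t$.
\item From calm to calm it is at least $\Delta d'+\Delta z$. This is nonnegative, since $z$ falls only if a goal falls, and positive if $z$ rises.
\item From non-calm to calm it is at least $1+(z(t+1)-j)+(j-1)=z(t+1)$.
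\item From calm to non-calm it is at least $\Delta u+\Delta u'+1-z(t)$, and $z(t)=0$ if $v$ is stuck at $t$.
\end{itemize}
In each case the increment is nonnegative, and positive at a rise of $v$.
\end{proof}

\begin{proposition}\label{prop:upper}
$g(n)=O(n^{5/3})$.
\end{proposition}

\begin{proof}
We show that, for a sufficiently large constant $A$, every node $v$ whose subtree has size $s$ satisfies
\[
E_2(v)\le As^{5/3}\qquad\text{and}\qquad E_1(v)\le\tfrac98As^{5/3}.
\]
Leaves have meters of cost $0$. For a gate we may assume default $0$, since dualizing costs only an additive constant. Let its guard child and goal child have sizes $s_x$ and $s_y$, and put $a=As_x^{5/3}$ and $b=As_y^{5/3}$. Lemma~\ref{lem:meter}, the inequality $E_0\le2E_2$ and the induction hypothesis give
\begin{align*}
E_2(v)&\le\min\bigl\{a+2b,\ \tfrac{17}8a+\tfrac98b,\ 4a+b\bigr\}+O(1),\\
\tfrac89E_1(v)&\le\min\bigl\{a+\tfrac{16}9b,\ \tfrac83a+b\bigr\}+O(1),
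\end{align*}
where the additive constants do not depend on $A$.

Both minima are at most $(a^{3/5}+b^{3/5})^{5/3}$. This function is concave and homogeneous, and the minima are piecewise linear. So it suffices to check the two axes, where equality holds, and the rays on which a minimum changes slope. For the first minimum these rays pass through $(7,9)$ and $(1,15)$, where its values are $25$ and $19$. For the second the ray passes through $(21,45)$, where its value is $101$. Indeed,
\[
25^{3/5}<6.9<7^{3/5}+9^{3/5},\qquad19^{3/5}<6<1+15^{3/5},\qquad101^{3/5}<16<21^{3/5}+45^{3/5}.
\]
Hence both left-hand sides are at most $A(s-1)^{5/3}+O(1)$, which is at most $As^{5/3}$ for large $A$.

Finally, a gate becomes stuck only at a rise of its guard child $x$ or a fall of its goal child $y$. So it switches at most $2(E_2(x)+E_2(y))+1$ times.
\end{proof}

\section{The Exponent}\label{sec:exponent}

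Define
\[
\theta=\limsup_{n\to\infty}\frac{\log h(n)}{\log n}.
\]
Since $g\le h\le n\,g$, Section~\ref{sec:bounds} gives $1.27<\theta\le8/3$. We now prove that both $g$ and $h$ are $\Theta(n^\theta)$. This takes two constructions: one builds large networks from small ones, and the other cuts large networks into small ones.

\subsection{Repeating a network}

\begin{lemma}\label{lem:repeat}
There is a constant $C$ such that $\beta(2^kg(n))\le Cn\sum_{i=1}^k\beta(2^i)$ for all $n\ge3$ and $k\ge1$.
\end{lemma}

\begin{proof}
Take a network of size at most $n$ with a gate that switches $g(n)$ times. The new horizon consists of $2^k$ rounds, each a copy of the old horizon. The $i$-th most significant binary digit of the round number changes fewer than $2^i$ times. The union of networks for all digits and their complements is a \emph{clock} of size $O(\sum_i\beta(2^i))$. For every $r$ it has the tests $(\text{round}=r)$ and $(\text{round}\ne r)$.

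Replace each child of each gate by its union with a copy of the clock. Working upwards, we ensure that for every old test $a$ born at $s$ and every round $r$, the corresponding new node has a test $a^r$ that is born at time $s$ of round $r$ and agrees with $a$ during that round.

To this end, give a gate the goal $a^r\wedge(\text{round}=r)$ for each old goal $a$ and each round $r$. Likewise give it the guard $a^r\vee(\text{round}\ne r)$ for each old guard $a$. Order these items by round, and within a round as before. During round $r$ only the items of that round can fire, and they fire as the old ones did. So the gate has the required tests, and it repeats its old behaviour in every round. The chosen gate now switches at least $2^kg(n)$ times, and \eqref{eq:beta} applies.
\end{proof}

\subsection{Decomposing a network}

\begin{lemma}\label{lem:decompose}
There is an integer $C$ such that for all $n\ge1$ and $m\ge3$:
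\begin{itemize}
\item[(a)] $h(nm)\le C\,h(m)\,h(Cn)$;
\item[(b)] $h(nm)\le Cn\,\bigl(h(m)+g(Cnm)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a network of size at most $nm$. We may assume that its size exceeds $m$. Call a node \emph{large} if its subtree has more than $m$ nodes, and call the maximal subtrees without large nodes \emph{pieces}.

A \emph{link} is a large node, other than the root, that has exactly one large child. This is its \emph{main child}, and its other child is its \emph{side child}. The remaining large nodes are \emph{joints}. Fewer than $n$ large nodes have no large child, so there are at most $2n$ joints. The links form at most $2n$ \emph{paths}, each directly above a joint.

A link is \emph{open} at a time if an item from its side child fires, and \emph{closed} otherwise. A large node $v$ has a \emph{primary event} at a step if a gate switches in a piece attached to $v$, or if $v$ is a link that opens or closes.

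\smallskip\noindent\textbf{Claim 1.} There are $O(n\,h(m))$ primary events.

By (N1), a link can close only at a step at which a gate in its piece switches. So a piece of size $s$ accounts for at most $3h(s)+1$ events. In the list of the sizes of the pieces, repeatedly replace two numbers $s,s'<m/2$ by $s+s'+1\le m$. The sum of the list stays at most $2nm$, so at most $4n+1$ numbers remain at the end. By \eqref{eq:super}, the sum of $h(s)$ over all pieces is at most $(4n+1)h(m)$. Finally, the number of pieces is at most $nm=O(n\,h(m))$.

\smallskip\noindent\textbf{Claim 2.} Restrict the network to an interval of times within which the link $v$ has no primary event. If $v$ is open, then it is never stuck, and all its tests are tests of its main child. If $v$ is closed, then each of its tests is constant or a restriction of $\tau_v$, and $\tau_v$ changes only when $v$ switches.

By (N1) the items from the side child are constant. If $v$ is open, one of them is born at the first time and always fires. Every list $\pi\Lambda$ can be cut after this item. So $[\pi]$ is a positive combination of constants and of tests of the main child born no later than $[\pi]$. If $v$ is closed, only items from the main child fire, and they all fire with the same value. All basic tests have this value when $v$ is not stuck, and the default value when it is.

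\smallskip\noindent\textbf{Secondary events.}
At a given time, a \emph{segment} is a pair $(z,z')$ of closed links on one path, with $z$ below $z'$ and only open links between them. Its \emph{life} is the maximal interval around that time within which no link from $z$ to $z'$ has a primary event. A link lies in at most two segments at any time, so each primary event starts at most two lives. At most $nm$ lives start at time $1$. Hence there are $O(n\,h(m))$ lives.

Restrict the network to a life of $(z,z')$. By Claim~2, every item of $z'$ from its main child is constant or a restriction of $\tau_z$. We give $z'$ a \emph{secondary event} at the step leading to the birth of the first constant item that fires, and another at the step leading to the birth of the first non-constant item, if these steps lie within the life. The total number of events, primary and secondary, is still $O(n\,h(m))$.

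\smallskip\noindent\textbf{Claim 3.} On a subinterval of a life of $(z,z')$ within which $z'$ has no secondary event, $z'$ switches only when $z$ does, and $\tau_{z'}$ is constant or equal to $\tau_z$.

On such an interval $z'$ is never stuck, or always stuck, or stuck exactly when $\tau_z$ differs from the value with which its items fire. The claim follows in each case from Claim~2.

\smallskip\noindent\textbf{Proof of (a).}
Go through the steps in order, and cut time at a step whenever including it would put more than $n$ events within the current interval. Each cut accounts for more than $n$ events, so there are $O(h(m))$ intervals and cuts.

Restrict the network to one interval. Mark the joints and the links that have an event within it. There are at most $3n$ marked nodes, so the unmarked links form at most $3n$ subpaths. In each subpath, delete all links except the lowest closed one, together with their pieces. By Claims~2 and~3, the tests of a deleted link are tests of the next remaining node below it, so (N2) applies.

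Next consider a piece attached to a remaining large node with $k$ events in the interval. By (N1) and (N6), it can be replaced by a network of size at most $8k+1$. After all these replacements the network has size $O(n)$, and the remaining large gates have their original stuck times.

Suppose a gate of the original network switches at a step of the interval that has no event. This gate is large, and by Claims~2 and~3 some remaining large gate switches too. So the interval contains at most $n+h(O(n))=O(h(O(n)))$ steps with a switch. Summing over the intervals and adding the cuts proves (a).

\smallskip\noindent\textbf{Proof of (b).}
There are $O(n\,h(m))$ steps with an event, and at most $2n\,g(nm)$ steps at which a joint switches. At any other step with a switch, no link opens or closes, and by Claim~3 the lowest closed link of some path switches. So it suffices to construct, for each path, a network of size $O(nm)$ whose root is stuck at time $t$ iff the path has no closed link at $t$ or its lowest closed link is stuck at $t$.

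Let $z_1,\dots,z_q$ be the path from bottom to top, and let $z_0$ be the joint below it. The link $z_i$ is closed iff the gate having only its side items is stuck. By (N7) and (N4), the functions ``$z_i$ is open'' and ``$z_i$ is closed'' are therefore tests of networks whose size is linear in that of the piece of $z_i$. Let $Y$ be the union of all these networks, the pieces of the path, and the subtree of $z_0$. It has size $O(nm)$. Its tests include $\mathit{low}_i=$ ``$z_i$ is the lowest closed link'' and the complement $\neg\mathit{low}_i$.

For every test $a$ of $z_i$ born by $r$, we define tests $a_r^-$ and $a_r^+$ of $Y$, born at $r$, with the following property. If $z_1,\dots,z_i$ are open at time $t\ge r$, then
\[
a_r^-(t)\le a(t)\le a_r^+(t),\qquad\text{with equality if }t=r .
\]
For $i=0$ take $a$ itself. For $i>0$ it suffices to treat a basic test $[\pi]$. To obtain $a_r^-$, evaluate the list $\pi\Lambda_{\le r}$ with default $0$, replacing each item from the main child by its lower approximation. For $a_r^+$ use default $1$ and the upper approximations. The value of a list is a positive boolean function of its items and its default. So the results are tests of $Y$, and the inequalities hold. At $t=r$ the default is not reached, because $z_i$ is open, and equality follows by induction.

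Now take a gate with two copies of $Y$ as children. For every $i\ge1$, every item $a$ of $z_i$ from its main child, and every $r$ by which $a$ is born, give it one item born at $r$. This is the goal $\mathit{low}_i\wedge a_r^-$ if $a$ is a goal, and the guard $\neg\mathit{low}_i\vee a_r^+$ if $a$ is a guard.

If no link is closed at $t$, none of these items fires. If $z_i$ is the lowest closed link, only the items for $i$ can fire. By the inequalities, one of them fires only if an item of $z_i$ does. The converse follows by taking $r=t$. So the new gate is as required.
\end{proof}

\subsection{Putting the pieces together}

\begin{theorem}\label{thm:exponent}
$g(n)=\Theta(n^\theta)$ and $h(n)=\Theta(n^\theta)$, and $1.27<\theta\le5/3$.
\end{theorem}

\begin{proof}
Let $C$ be large enough for Lemmas~\ref{lem:repeat} and~\ref{lem:decompose}.

\smallskip\noindent\textbf{Step 1: $g(n)=O(n^\theta)$.}
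Let $1/3\le\alpha<1/\theta$, and suppose that $B=g(n)\ge2$ satisfies $B^\alpha\ge10Cn$ for some $n$. We show $\beta(M)\le AM^\alpha$ for all $M$ by induction, where $A$ is chosen to cover $M\le B$. For $M>B$, take the least $k$ with $2^kB\ge M$. Then $2^k<2M/B\le M$, and Lemma~\ref{lem:repeat} gives
\[
\beta(M)\le CnA\sum_{i=1}^k2^{i\alpha}\le5CnA\,(2M/B)^\alpha\le AM^\alpha .
\]
By \eqref{eq:beta} we get $h(N)\ge g(N)=\Omega(N^{1/\alpha})$, which contradicts the definition of $\theta$. So $g(n)<(10Cn)^{1/\alpha}$ for all $n$. Letting $\alpha$ tend to $1/\theta$ gives $g(n)\le(10Cn)^\theta$.

\smallskip\noindent\textbf{Step 2: $h(n)=O(n^\theta)$.}
Since $\theta>1$, we can fix $n\ge2$ with $Cn\le n^\theta/2$. Lemma~\ref{lem:decompose}(b) and Step~1 give $h(nm)\le\frac12n^\theta h(m)+O(m^\theta)$. So $h(m)/m^\theta$ is bounded for $m=3,3n,3n^2,\dots$, and by monotonicity for all $m$.

\smallskip\noindent\textbf{Step 3: $h(n)=\Omega(n^\theta)$.}
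For every $n\ge2$, iterating Lemma~\ref{lem:decompose}(a) gives $h(3n^i)\le(C\,h(Cn))^i\,h(3)$. By monotonicity and the definition of $\theta$, this implies $n^\theta\le C\,h(Cn)$.

\smallskip\noindent\textbf{Step 4: $g(n)=\Omega(n^\theta)$.}
By Steps~2 and~3 there are constants $c_1,c_2>0$ with $c_1m^\theta\le h(m)\le c_2m^\theta$ for $m\ge3$. Lemma~\ref{lem:decompose}(b) then gives
\[
g(Cnm)\ge\bigl(c_1n^{\theta-1}/C-c_2\bigr)\,m^\theta .
\]
Fix $n$ so large that the factor in parentheses is positive.

\smallskip
Finally, Step~4 and Proposition~\ref{prop:upper} give $\theta\le5/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:abstract} and Theorem~\ref{thm:exponent}, formulas of length $n$ have height $O(n^\theta)$. So (a) follows from Theorem~\ref{thm:master}, and (b) from Proposition~\ref{prop:dra}. Part (c) follows from Lemma~\ref{lem:realize} and Theorem~\ref{thm:exponent}.
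\end{proof}

\section{Discussion}\label{sec:discussion}

The shape of Theorem~\ref{thm:master} comes from \cite{EKS18}, as do the function $\af$, the idea of weakening least fixed points under advice, and the automata $\mathcal C_{\varphi,X}$. Lemma~\ref{lem:advice} is a variant of the corresponding lemma there. Stuck formulas are close to the limit formulas used as a basis in \cite{ERS24}, and types summarize runs of the classical tableau \cite{VW86}.

That nested loops measure the size of acceptance conditions is due to Wagner \cite{Wag79}, and the last part of the proof of Lemma~\ref{lem:realize} is his argument. The formulation by chains of idempotents goes back to Carton and Perrin \cite{CP97}. Cutting a tree into small subtrees and paths is a standard device, and Theorem~\ref{thm:exponent} follows the pattern of Fekete's lemma. The new part is the estimate of the length of chains in terms of the length of the formula, by means of networks.

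The main question left open is the value of $\theta$. The constants in our proofs are effective, and the least number of Rabin pairs for a given formula is computable. So $\theta$ can in principle be approximated to any precision, but we have no closed form for it, and no reason to think that either numerical bound is tight.

A second question is whether $O(n^\theta)$ disjuncts can be achieved with short formulas $\gamma_j$ and $\gamma_{j,\psi}$. Ours are obtained from Proposition~\ref{prop:kamp}. For this reason the original Master Theorem remains the one to use for nondeterministic automata of single exponential size.

Finally, our results concern future formulas, measured as syntax trees. The upper bounds make no claim about shared subformulas or past operators, and the lower bound uses a number of atomic propositions that is linear in $n$.

\end{document}
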